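\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[total={6.25truein,9truein},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\HDR}{\mathrm{H}^1_{\mathrm{DR}}}
\newcommand{\ok}{\overline{k}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pd}{\partial_\theta}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
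\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[HYPERDERIVATIVES VIA INSEPARABLE RESTRICTION]{HYPERDERIVATIVES OF PERIODS AND LOGARITHMS OF DRINFELD MODULES VIA INSEPARABLE RESTRICTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Namoijam's theorem on the algebraic independence of hyperderivatives of periods, quasi-periods, logarithms, and quasi-logarithms of a Drinfeld $\FF_q[t]$-module. For a power $Q$ of $q$, the hyperderivative of order $Q-1$ turns suitable quasi-logarithms of the module into quasi-logarithms of its restriction to $\FF_q[t^Q]$. The theorem then follows, by counting generators, from the derivative-free theorem of Chang and Papanikolas.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For an elliptic curve over $\overline{\QQ}$, it is an old problem to find all algebraic relations among its periods, its quasi-periods, and the logarithms of its algebraic points. Chudnovsky solved it for the periods and quasi-periods of a curve with complex multiplication, but in general only the linear relations are understood.

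Much more is known for Drinfeld modules, which take the place of elliptic curves over function fields. Yu \cite{Yu90}, \cite{Yu97} established the basic transcendence and linear independence theorems. Chang and Papanikolas \cite{CP12} then solved the analogous problem completely, using the Galois theory of $t$-motives of Papanikolas \cite{P08} and the open image theorem of Pink \cite{Pink97}.

Over $\FF_q(\theta)$ these numbers can also be differentiated, by means of the hyperderivatives $\pd^j(\theta^m)=\binom{m}{j}\theta^{m-j}$. Transcendence and linear independence of the resulting values were studied by Denis \cite{Denis95} and by Brownawell and Denis \cite{BD00}. For the Carlitz period, algebraic independence was proved by Denis \cite{Denis00} for orders below the characteristic, and by Maurischat \cite{M22} for all orders. Namoijam \cite{N25} settled the question for the periods and logarithms of every Drinfeld module over $\FF_q(\theta)^\sep$. Recently Maurischat and Namoijam \cite{MN26} extended the result on periods to $t$-modules with open Galois image, by way of prolongations of group schemes. They do not treat logarithms.

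The purpose of this paper is to derive all the transcendence results of \cite{N25} from the theorem of Chang and Papanikolas by an elementary argument.

\subsection{Periods, logarithms, and their hyperderivatives}\label{S:Statements}

Let $q$ be a power of a prime $p$, and put $\bA:=\FF_q[t]$, $A:=\FF_q[\theta]$, $k:=\FF_q(\theta)$, and $k_\infty:=\laurent{\FF_q}{1/\theta}$. Let $\KK$ be a completed algebraic closure of $k_\infty$. The closures $\ok$, $k^\sep$, and $k_\infty^\sep$ are taken inside $\KK$. We write $\KK[\tau]$ for the ring of twisted polynomials in $\tau:x\mapsto x^q$.

Let $\rho:\bA\to\KK[\tau]$ be a Drinfeld $\bA$-module of rank $r\geq1$, given by
\[
\rho_t=\theta+\kappa_1\tau+\dots+\kappa_r\tau^r,\qquad \kappa_r\neq0.
\]
Its \emph{exponential} is the unique series $\Exp_\rho(z)=\sum_{h\geq0}\alpha_hz^{q^h}$ with $\alpha_0=1$ and $\Exp_\rho(\theta z)=\rho_t(\Exp_\rho(z))$. It is entire, its coefficients lie in $k(\kappa_1,\dots,\kappa_r)$, and its kernel $\Lambda_\rho$ has an $A$-basis $\lambda_1,\dots,\lambda_r$. The ring $\End(\rho):=\{c\in\KK\mid c\Lambda_\rho\subseteq\Lambda_\rho\}$ is finite over $A$. We denote its fraction field by $K_\rho$ and put $s:=[K_\rho:k]$.

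A $\rho$-biderivation is determined by its value at $t$, which can be any $\delta\in\KK[\tau]\tau$, and we identify it with this value. The \emph{quasi-periodic function} $\rF_\delta$ is the unique series $\sum_{h\geq1}c_hz^{q^h}$ with
\begin{equation}\label{E:F}
\rF_\delta(\theta z)-\theta\,\rF_\delta(z)=\delta(\Exp_\rho(z)).
\end{equation}
It is entire and depends $\KK$-linearly on $\delta$. Its values are called \emph{quasi-logarithms}, and its values on $\Lambda_\rho$ are called \emph{quasi-periods}. The \emph{de Rham module}
\[
\HDR(\rho):=\KK[\tau]\tau\big/\{b\rho_t-\theta b\mid b\in\KK[\tau]\tau\}
\]
has dimension $r$ over $\KK$, with basis $\rho_t-\theta,\tau,\dots,\tau^{r-1}$. A basis is \emph{defined over} a field $K$ if it is given by elements of $K[\tau]\tau$. For these facts see \cite{Gekeler89}, \cite{Yu90}, or \cite[\S3.1]{CP12}. The \emph{period matrix} $\bP_\rho$ has rows $(\lambda_m,\rF_\tau(\lambda_m),\dots,\rF_{\tau^{r-1}}(\lambda_m))$ for $1\leq m\leq r$, and $\pd^j$ acts on it entry by entry.

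We prove the following three results of Namoijam \cite[\S1.1]{N25}. In each of them $\rho$ is defined over $k^\sep$ and $n\geq0$ is arbitrary.

\begin{theorem}[Namoijam]\label{T:Periods}
We have
\[
\trdeg_{\ok}\ok\bigl(\bP_\rho,\pd^1(\bP_\rho),\dots,\pd^n(\bP_\rho)\bigr)=(n+1)r^2/s.
\]
\end{theorem}

\begin{theorem}[Namoijam]\label{T:Logs}
Suppose that $u_1,\dots,u_w\in\KK$ satisfy $\Exp_\rho(u_m)\in k^\sep$, and that $U:=\{\lambda_1,\dots,\lambda_r,u_1,\dots,u_w\}$ spans a $K_\rho$-vector space of dimension $r/s+w$. Then the numbers
\[
\pd^j(u),\ \pd^j(\rF_\tau(u)),\ \dots,\ \pd^j(\rF_{\tau^{r-1}}(u))\qquad(u\in U,\ 0\leq j\leq n)
\]
generate a field of transcendence degree $(n+1)(r^2/s+rw)$ over $\ok$.
\end{theorem}

\begin{corollary}[Namoijam]\label{C:Basis}
Suppose that $u_1,\dots,u_w\in\KK$ are linearly independent over $K_\rho$ and satisfy $\Exp_\rho(u_m)\in k^\sep$. For every basis $\delta_1,\dots,\delta_r$ of $\HDR(\rho)$ defined over $k^\sep$, the $(n+1)rw$ numbers
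\[
\pd^j(\rF_{\delta_i}(u_m))\qquad(0\leq j\leq n,\ 1\leq i\leq r,\ 1\leq m\leq w)
\]
are algebraically independent over $\ok$.
\end{corollary}

In \cite{N25} it is also assumed that $K_\rho/k$ is separable. This holds automatically, by Lemma~\ref{L:Sep}(a).

\subsection{Remarks on the proof and the structure of the paper}

The proof in \cite{N25} passes to Maurischat's prolongations of $t$-motives \cite{M18} through a comparison theorem of Namoijam and Papanikolas \cite{NP24}. Starting from the case $n=0$ in \cite{CP12}, it computes the Galois groups of these prolongations and of their extensions. This takes $\mathfrak{p}$-adic Galois representations, differential algebraic geometry, and a long smoothness argument.

We use none of these tools. Let $Q=q^e>n$, and let $\phi$ be the restriction of $\rho$ to $\FF_q[t^Q]$. This is a Drinfeld module of rank $Qr$ with the same exponential and the same endomorphisms as $\rho$. Its quasi-periodic functions $\rG_\delta$ satisfy
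\[
\rG_{\tau^\ell}(u)=\pd^{Q-1}\bigl(\rF_{\tau^\ell}(u)\bigr)\qquad(\ell\geq e).
\]
Given $d$ independent logarithms, the theorem of Chang and Papanikolas for $\phi$ therefore gives $Qrd$ algebraically independent elements in the field generated by the hyperderivatives of order less than $Q$. That field has only $Qrd$ generators, so the generators are algebraically independent.

The only transcendence result that we quote is thus Theorem~\ref{T:CP}, which involves no derivatives and on which \cite{N25} also builds. We do need it in its published generality, because the endomorphism field of $\phi$ is inseparable over $\FF_q(\theta^Q)$.

Several of the ingredients have precedents. Restriction to a polynomial subring is a standard device. It is how \cite{CP12} treats general coefficient rings, and Gezmi\c{s}, Huang, and Tsui \cite{GHT26} use it, along a separating element, to study periods of tensor powers. Hyperdifferentiation of quasi-periodic functions appears in \cite{BD00}, and the identity above is close to the comparison in \cite{NP24} (see Remark~\ref{R:Compare}). What appears to be new is the observation that hyperderivatives become ordinary quasi-logarithms after a purely inseparable restriction.

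The sections are arranged as follows.
\begin{itemize}
\item In \S\ref{S:Prelim} we state the theorem of Chang and Papanikolas and collect standard facts about quasi-periodic functions and hyperderivatives.
\item In \S\ref{S:Restriction} we introduce $\phi$ and prove the identity above.
\item In \S\ref{S:Independence} we count generators and deduce the three results.
\item Appendix~\ref{S:App}, which the proof does not use, gives a short argument for the step of \cite{CP12} at which inseparability matters.
\end{itemize}

\section{Preliminaries}\label{S:Prelim}

\subsection{Quasi-periodic functions}\label{S:Quasi}

In this subsection $\rho$ is any Drinfeld $\bA$-module over $\KK$. Comparing coefficients in \eqref{E:F} gives
\begin{equation}\label{E:Fseries}
\rF_{\tau^\ell}(z)=\sum_{h\geq0}\frac{(\alpha_hz^{q^h})^{q^\ell}}{\theta^{q^{h+\ell}}-\theta}\qquad(\ell\geq1).
\end{equation}
For $\ell\geq0$ put
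\begin{equation}\label{E:eta}
\eta_\ell:=\tau^\ell\rho_t-\theta\tau^\ell=(\theta^{q^\ell}-\theta)\tau^\ell+\kappa_1^{q^\ell}\tau^{\ell+1}+\dots+\kappa_r^{q^\ell}\tau^{\ell+r}.
\end{equation}
Since the solution of \eqref{E:F} is unique, we have
\begin{equation}\label{E:inner}
\rF_{\eta_0}(z)=\Exp_\rho(z)-z,\qquad \rF_{\eta_\ell}(z)=\Exp_\rho(z)^{q^\ell}\quad(\ell\geq1).
\end{equation}

\begin{lemma}\label{L:Basis}
For every $e\geq1$, the classes of $\tau^e,\dots,\tau^{e+r-1}$ form a basis of $\HDR(\rho)$.
\end{lemma}

\begin{proof}
For $\ell\geq1$ the class of $\eta_\ell$ is zero, and the first and last coefficients in \eqref{E:eta} are nonzero. Hence the classes of $\tau,\tau^2,\dots$ satisfy a linear recurrence of order $r$ that can be solved both forwards and backwards. Any $r$ consecutive ones therefore span $\HDR(\rho)$, which has dimension $r$.
\end{proof}

\subsection{The theorem of Chang and Papanikolas}

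The following theorem has no separability hypothesis, and the $u_m$ in it are allowed to be periods.

\begin{theorem}[{Chang--Papanikolas \cite[Thm.~1.2.3]{CP12}}]\label{T:CP}
Let $\rho$ be a Drinfeld $\bA$-module of rank $r$ over $\ok$, and let $\delta_1,\dots,\delta_r$ be a basis of $\HDR(\rho)$ defined over $\ok$. Suppose that $u_1,\dots,u_d\in\KK$ are linearly independent over $K_\rho$ and that $\Exp_\rho(u_m)\in\ok$ for all $m$. Then the $rd$ numbers $\rF_{\delta_i}(u_m)$ are algebraically independent over $\ok$.
\end{theorem}

\subsection{Hyperderivatives}

The operators $\pd^j$, $j\geq0$, act on $k_\infty$ term by term. They extend uniquely to $k_\infty^\sep$ in such a way that $\pd^0$ is the identity and
\[
x\longmapsto\sum_{j\geq0}\pd^j(x)X^j
\]
is a ring homomorphism $k_\infty^\sep\to k_\infty^\sep[\![X]\!]$. The extensions preserve $k^\sep$ (see \cite[Thms.~5 and~6]{Conrad00}). Multiplicativity is the \emph{product rule} $\pd^j(xy)=\sum_{i=0}^j\pd^i(x)\pd^{j-i}(y)$. If $Q$ is a power of $p$, the image of $x^Q$ is congruent to $x^Q$ modulo $X^Q$. Hence
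\begin{equation}\label{E:Qlinear}
\pd^j(x^Qy)=x^Q\,\pd^j(y)\qquad(x,y\in k_\infty^\sep,\ 0\leq j<Q).
\end{equation}

\subsection{Separability and linear relations}

From here to the end of \S\ref{S:Independence}, $\rho$ is defined over $k^\sep$, and
\[
\cL:=\{u\in\KK\mid\Exp_\rho(u)\in k^\sep\}.
\]
Recall that for each $c\in\End(\rho)$ there is $b_c\in\KK[\tau]$, with constant term $c$, such that $\Exp_\rho(cz)=b_c(\Exp_\rho(z))$ \cite[\S3.1]{CP12}. The next two lemmas are well known. Part (c) of the first, due to Denis \cite{Denis95}, shows that the hyperderivatives under study are defined.

\begin{lemma}\label{L:Sep}
The following hold.
\begin{enumerate}
\item[(a)] Each $b_c$ lies in $k^\sep[\tau]$. In particular $K_\rho\subseteq k^\sep$.
\item[(b)] The set $\cL$ is a $K_\rho$-vector space.
\item[(c)] For $u\in\cL$, the field $L_u:=k_\infty(\kappa_1,\dots,\kappa_r,u)$ is finite and separable over $k_\infty$, and it contains $\rF_{\tau^\ell}(u)$ for all $\ell\geq1$.
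\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\cL$ and $m\geq0$, the number $x_m(u):=\Exp_\rho(u/\theta^m)$ is a root of $\rho_{t^m}(X)-\Exp_\rho(u)\in k^\sep[X]$. The derivative of this polynomial is $\theta^m\neq0$, so $x_m(u)\in k^\sep$.

(a) The $x_m(\lambda)$ with $m\geq0$ and $\lambda\in\Lambda_\rho$ form an infinite subset of $k^\sep$, which the polynomial $b_c(X)$ maps into itself. By Lagrange interpolation, its coefficients lie in $k^\sep$.

(b) Clearly $\cL$ is an additive group. Let $u\in\cL$ and $0\neq c\in\End(\rho)$. Then $cu\in\cL$ by (a). Also $u/c\in\cL$, since $\Exp_\rho(u/c)$ is a root of $b_c(X)-\Exp_\rho(u)$, whose derivative is $c$.

(c) The inverse series $\Log_\rho$ of $\Exp_\rho$ has coefficients in $k(\kappa_1,\dots,\kappa_r)$ and converges near $0$. For large $m$ we have $u=\theta^m\Log_\rho(x_m(u))$. Thus $u$ lies in $k_\infty(\kappa_1,\dots,\kappa_r,x_m(u))$, which is finite and separable over $k_\infty$ and hence complete. The subfield $L_u$ is complete too, so it contains $\rF_{\tau^\ell}(u)$ by \eqref{E:Fseries}.
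\end{proof}

For $u\in\cL$ put
\[
V(u):=\Span_{k^\sep}\{1,u,\rF_\tau(u),\dots,\rF_{\tau^{r-1}}(u)\}\subseteq k_\infty^\sep.
\]

\begin{lemma}\label{L:Linear}
Let $u,v\in\cL$ and $c\in\End(\rho)$.
\begin{enumerate}
\item[(a)] We have $\rF_\delta(u)\in V(u)$ for every $\delta\in k^\sep[\tau]\tau$.
\item[(b)] If $\delta_1,\dots,\delta_r$ is a basis of $\HDR(\rho)$ defined over $k^\sep$, then $V(u)$ is spanned over $k^\sep$ by $1,\rF_{\delta_1}(u),\dots,\rF_{\delta_r}(u)$.
\item[(c)] We have $V(u+v)\subseteq V(u)+V(v)$ and $V(cu)\subseteq V(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $\tau,\dots,\tau^{r-1},\eta_0,\eta_1,\dots$ have degrees $1,2,3,\dots$, so they form a $k^\sep$-basis of $k^\sep[\tau]\tau$. Now (a) follows from \eqref{E:inner}.

In (b), the first $r$ coordinates of $\delta_1,\dots,\delta_r$ in this basis form a matrix $B$ over $k^\sep$. It is invertible, since it relates two bases of $\HDR(\rho)$. By \eqref{E:inner}, modulo $k^\sep$ the numbers $\rF_{\delta_i}(u)$ are obtained by applying $B$ to $\rF_\tau(u),\dots,\rF_{\tau^{r-1}}(u),-u$. This proves (b).

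The first inclusion in (c) holds because each $\rF_\delta$ is additive. For the second, uniqueness in \eqref{E:F} gives $\rF_\delta(cz)=\rF_{\delta b_c}(z)$, and we apply (a) and Lemma~\ref{L:Sep}(a).
\end{proof}

\section{Inseparable restriction and hyperderivatives}\label{S:Restriction}

In this section we fix $e\geq1$ and $Q:=q^e$. We realize hyperderivatives of order $Q-1$ as quasi-logarithms of a Drinfeld module of rank $Qr$.

\subsection{The restricted Drinfeld module}\label{S:phi}

Put $T:=t^Q$ and $\vartheta:=\theta^Q$. The extensions $k/\FF_q(\vartheta)$ and $k_\infty/\laurent{\FF_q}{1/\vartheta}$ are finite. Hence $\KK$ is a completed algebraic closure of $\laurent{\FF_q}{1/\vartheta}$, and $\ok$ is the algebraic closure of $\FF_q(\vartheta)$ in $\KK$. It follows that \S\ref{S:Quasi} and Theorem~\ref{T:CP} apply with $(T,\vartheta)$ in place of $(t,\theta)$, and with the same fields $\ok$ and $\KK$.

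Let $\phi$ be the restriction of $\rho$ to $\FF_q[T]$. The twisted polynomial $\phi_T=(\rho_t)^Q$ has constant term $\vartheta$ and degree $Qr$, so $\phi$ is a Drinfeld $\FF_q[T]$-module of rank $Qr$ over $\ok$. Since $\Exp_\rho(\vartheta z)=\phi_T(\Exp_\rho(z))$, we have
\begin{equation}\label{E:same}
\Exp_\phi=\Exp_\rho,\qquad\text{and therefore}\qquad\Lambda_\phi=\Lambda_\rho,\quad K_\phi=K_\rho.
\end{equation}
We write $\rG_\delta$ for the quasi-periodic functions of $\phi$. As $\vartheta^{q^i}-\vartheta=(\theta^{q^i}-\theta)^Q$, formula \eqref{E:Fseries} for $\phi$ reads
\begin{equation}\label{E:Gseries}
\rG_{\tau^\ell}(z)=\sum_{h\geq0}\frac{(\alpha_hz^{q^h})^{q^\ell}}{(\theta^{q^{h+\ell}}-\theta)^Q}\qquad(\ell\geq1).
\end{equation}

\subsection{Hyperderivatives as quasi-logarithms}

The series \eqref{E:Fseries} and \eqref{E:Gseries} differ only in the exponent of their denominators, and $\pd^{Q-1}$ accounts for this difference.

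\begin{proposition}\label{P:Key}
For $u\in\cL$ and $\ell\geq e$, we have $\pd^{Q-1}\bigl(\rF_{\tau^\ell}(u)\bigr)=\rG_{\tau^\ell}(u)$.
\end{proposition}

\begin{proof}
Let $L:=L_u$ be as in Lemma~\ref{L:Sep}(c), and let $L^Q$ be its subfield of $Q$-th powers. By \eqref{E:Qlinear}, the map $\pd^{Q-1}:L\to\KK$ is $L^Q$-linear. It is therefore continuous, because $L$ has finite dimension over the complete field $\laurent{\FF_q}{1/\vartheta}\subseteq L^Q$.

Let $g_h$ be the $h$-th term of \eqref{E:Gseries} at $z=u$. Since $\ell\geq e$, both $g_h$ and $\theta^{q^{h+\ell}}$ lie in $L^Q$. The $h$-th term of \eqref{E:Fseries} at $z=u$ is
\[
f_h=g_h\cdot(\theta^{q^{h+\ell}}-\theta)^{Q-1}.
\]
The binomial theorem writes $f_h$ as an $L^Q$-linear combination of $1,\theta,\dots,\theta^{Q-1}$ in which $\theta^{Q-1}$ has coefficient $(-1)^{Q-1}g_h=g_h$. The operator $\pd^{Q-1}$ kills $1,\theta,\dots,\theta^{Q-2}$ and sends $\theta^{Q-1}$ to $1$. Thus $\pd^{Q-1}(f_h)=g_h$, and we sum over $h$.
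\end{proof}

\begin{remark}\label{R:Compare}
Consider the twisted Anderson generating function
\[
f_u^{(\ell)}(t)=\sum_{h\geq0}\frac{(\alpha_hu^{q^h})^{q^\ell}}{\theta^{q^{h+\ell}}-t}.
\]
Its Taylor coefficient of order $Q-1$ at $t=\theta$ is $\rG_{\tau^\ell}(u)$. Proposition~\ref{P:Key} is therefore an explicit instance of the comparison between hyperderivatives in $t$ and in $\theta$ developed in \cite[\S5]{NP24}.
\end{remark}

\begin{remark}
As a check, take $q=Q=2$ and the Carlitz module $\rho_t=\theta+\tau$, with period $\tpi$. Then $\phi_T=\theta^2+(\theta+\theta^2)\tau+\tau^2$, and $\Lambda_\phi$ has the $\FF_2[\theta^2]$-basis $\tpi,\theta\tpi$. Proposition~\ref{P:Key} gives $\rG_\tau(\lambda)=\pd^1(\lambda)$ for every period $\lambda$. Hence
\[
\det\bP_\phi=\tpi\,\pd^1(\theta\tpi)-\theta\tpi\,\pd^1(\tpi)=\tpi^2.
\]
This is the Carlitz period of $\FF_2[\theta^2]$, in agreement with the Legendre relation for $\phi$.
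\end{remark}

\section{Algebraic independence of hyperderivatives}\label{S:Independence}

In this section we prove one formula that covers periods and logarithms together. We then read off Theorems~\ref{T:Periods} and~\ref{T:Logs} and Corollary~\ref{C:Basis}.

\subsection{The transcendence degree}

For $u_1,\dots,u_N\in\cL$ and $n\geq0$, let $E_n(u_1,\dots,u_N)$ be the field generated over $\ok$ by the $(n+1)rN$ numbers
\begin{equation}\label{E:gens}
\pd^j(u_m),\ \pd^j(\rF_\tau(u_m)),\ \dots,\ \pd^j(\rF_{\tau^{r-1}}(u_m))\qquad(0\leq j\leq n,\ 1\leq m\leq N).
\end{equation}
Since hyperderivatives preserve $k^\sep$, the product rule gives
\begin{equation}\label{E:Leibniz}
\pd^j\bigl(V(u_1)+\dots+V(u_N)\bigr)\subseteq E_n(u_1,\dots,u_N)\qquad(0\leq j\leq n).
\end{equation}

\begin{theorem}\label{T:Main}
If $u_1,\dots,u_N\in\cL$ span a $K_\rho$-vector space of dimension $d$, then for all $n\geq0$,
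\[
\trdeg_{\ok}E_n(u_1,\dots,u_N)=(n+1)rd.
\]
\end{theorem}

\begin{proof}
Suppose first that $N=d$. Choose $e\geq1$ with $Q=q^e>n$, and let $\phi$ be as in \S\ref{S:phi}. By Lemma~\ref{L:Basis} applied to $\phi$, the $\tau^\ell$ with $e\leq\ell<e+Qr$ form a basis of $\HDR(\phi)$. By \eqref{E:same}, the $u_m$ are linearly independent over $K_\phi$ and satisfy $\Exp_\phi(u_m)\in\ok$. Theorem~\ref{T:CP} for $\phi$ and Proposition~\ref{P:Key} now show that the $Qrd$ numbers
\[
\rG_{\tau^\ell}(u_m)=\pd^{Q-1}\bigl(\rF_{\tau^\ell}(u_m)\bigr)\qquad(e\leq\ell<e+Qr,\ 1\leq m\leq d)
\]
are algebraically independent over $\ok$. They lie in $E_{Q-1}(u_1,\dots,u_d)$, by Lemma~\ref{L:Linear}(a) and \eqref{E:Leibniz}. This field thus has transcendence degree at least $Qrd$, so its $Qrd$ generators \eqref{E:gens} are algebraically independent. In particular, so are the $(n+1)rd$ generators with $j\leq n$.

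In general, number the $u_m$ so that $u_1,\dots,u_d$ is a basis of their span. Clearing denominators, choose $0\neq c\in\End(\rho)$ so that every $u_m$ is an $\End(\rho)$-linear combination of $v_1:=u_1/c,\dots,v_d:=u_d/c$. The $v_i$ lie in $\cL$ by Lemma~\ref{L:Sep}(b), and $V(u_m)\subseteq V(v_1)+\dots+V(v_d)$ by Lemma~\ref{L:Linear}(c). Hence \eqref{E:Leibniz} gives
\[
E_n(u_1,\dots,u_d)\subseteq E_n(u_1,\dots,u_N)\subseteq E_n(v_1,\dots,v_d).
\]
By the first case, both outer fields have transcendence degree $(n+1)rd$.
\end{proof}

\subsection{Algebraic independence of periods and logarithms}

It remains to specialize Theorem~\ref{T:Main}.

\begin{proof}[Proof of Theorems~\ref{T:Periods} and~\ref{T:Logs}]
The periods $\lambda_1,\dots,\lambda_r$ lie in $\cL$. Their $k$-span has dimension $r$ and is stable under $K_\rho=k\cdot\End(\rho)$, so their $K_\rho$-span has dimension $r/s$. Theorem~\ref{T:Periods} is thus Theorem~\ref{T:Main} for $\lambda_1,\dots,\lambda_r$, with $d=r/s$. Theorem~\ref{T:Logs} is Theorem~\ref{T:Main} for $\lambda_1,\dots,\lambda_r,u_1,\dots,u_w$, with $d=r/s+w$.
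\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Basis}]
By Lemma~\ref{L:Linear}(b) and the product rule, the $(n+1)rw$ given numbers generate $E_n(u_1,\dots,u_w)$ over $\ok$. By Theorem~\ref{T:Main}, this field has transcendence degree $(n+1)rw$.
\end{proof}

\appendix

\section{Inseparable endomorphism fields}\label{S:App}

Theorem~\ref{T:CP} was first obtained for separable $K_\rho/k$. As explained in \cite[\S1.3]{CP12}, that hypothesis served only to settle a question about algebraic groups, and B.~Conrad's appendix to \cite{CP12} removed it. Since we rely on the inseparable case, we include a short argument for this step. The result needed in \cite{CP12} is Conrad's, and we claim no novelty for it.

\subsection{Smoothness of the kernel}

The Galois group attached to a family of logarithms in \cite[\S5.1]{CP12} is a smooth closed subgroup $\Gamma$ of $W\rtimes G$ that maps onto $G$. Here $G$ is the centralizer of $K_\rho$ in $\GL_r$, which contains the scalars, and $W$ is a sum of copies of the natural $r$-dimensional representation. The question is whether the kernel $\Gamma\cap W$ is smooth.

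\begin{lemma}
Let $W$ be a finite-dimensional vector space over a field $F$, and let $G\subseteq\GL(W)$ be a smooth closed subgroup containing the scalars. If a smooth closed subgroup $\Gamma\subseteq W\rtimes G$ maps onto $G$, then the group scheme $\Gamma\cap W$ is smooth.
\end{lemma}

\begin{proof}
After extending $F$, we may assume that it is algebraically closed and that some $c\in F^\times$ has infinite order. View $(v,g)\in W\rtimes G$ as the affine map $x\mapsto gx+v$. Choose $\gamma\in\Gamma(F)$ above the scalar $c$. Since $c\neq1$, the map $\gamma$ has a fixed point. After conjugating $\Gamma$ by a translation, we may therefore assume that $\gamma=(0,c)$.

If $(v,g)\in\Gamma(F)$, then $\gamma^m(v,g)\gamma^{-m}=(c^mv,g)$ lies in $\Gamma(F)$ for all $m$. As $\Gamma$ is closed and the $c^m$ are Zariski dense in the affine line, $(0,g)\in\Gamma(F)$. Hence $\Gamma$ contains the reduced subgroup $G$, and $\Gamma\cong(\Gamma\cap W)\times G$ as schemes. Since $\Gamma$ is reduced, the group scheme $\Gamma\cap W$ is reduced, and so it is smooth.
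\end{proof}

\end{document}
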